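# A curve with one endpoint: a short proof of the Bárány–Karasev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_{n-k}$ be compact subsets of $\mathbb R^n$. Bárány and Karasev proved that if a point $p$ is not a convex combination of $k+1$ points of any single $X_i$, then some $k$-flat through $p$ misses all the $X_i$. We give a one-page proof, in which a counterexample produces a compact curve with exactly one endpoint. The proof uses no characteristic classes, degree theory or Borsuk–Ulam type theorem. We also prove their bound on the Carathéodory number of $(n-k)$-convex sets by a single vertex exchange.

## 1. Introduction

Write $\operatorname{conv}_r X$ for the set of convex combinations of at most $r$ points of $X\subset\mathbb R^n$. It is compact when $X$ is. A compact set $X$ is *$j$-convex* if its image under every linear map $\mathbb R^n\to\mathbb R^j$ is convex. Throughout, $0\le k\le n$.

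The main theorem of Bárány and Karasev [BK] and its principal consequence are as follows.

**Theorem 1** ([BK, Theorem 2.1]). *Let $X_1,\dots,X_{n-k}\subset\mathbb R^n$ be compact, and suppose $p\notin\operatorname{conv}_{k+1}X_i$ for every $i$. Then some affine $k$-plane through $p$ is disjoint from every $X_i$.*

**Theorem 2** ([BK, Corollary 2.4]). *If a compact set $X\subset\mathbb R^n$ is $(n-k)$-convex, then $\operatorname{conv}X=\operatorname{conv}_{k+1}X$.*

The case $k=n-1$ goes back to Fenchel [F] and to Hanner and Rådström [HR].

### Previous proofs

The proof of Theorem 1 in [BK] replaces each $X_i$ by a smooth density and takes its first moment over each $k$-dimensional subspace. This gives $n-k$ sections of the tautological bundle $\gamma$ over the Grassmannian. They have a common zero because $e(\gamma)^{n-k}\ne0$. This fact about Euler classes is quoted from the work of Dol'nikov and of Živaljević and Vrećica (see [D, ŽV]).

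The common zero can also be obtained from the Fadell–Husseini theorem on equivariant maps of Stiefel manifolds [FH]. Chan, Chen, Frick and Hull [CCFH] reproved that theorem using congruences between mapping degrees. Manta and Soberón [MS] gave a homotopy proof, in the style of Bárány [B80] and Musin [Mu].

The homotopy method is the simplest previous route I know. It can be run on frames or directly on the Grassmannian. In either form, one constructs a model problem, finds its zeros and checks that they are nondegenerate. A transversality or invariance theorem then carries their parity over to the given problem.

In [BK], Theorem 2 is deduced from Theorem 1. It also follows from the colorful theorem [BK, Theorem 4.3], which has two proofs there. One uses the parity of an intersection index on a cross-polytope, and the other uses a spectral sequence.

### What is new

The contribution is a simplification of both proofs.

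* In Theorem 1, a finite sum replaces the densities, the integrals and the choice of a sufficiently small neighborhood.
* The common-zero theorem is replaced by one application of Sard's theorem to one explicit map, $(L,u,t)\mapsto u+t\,s(L)$. No group action appears, no derivative is computed, and no homotopy has to be perturbed. The two checks needed are Pythagoras' theorem and the fact that $n-k$ independent vectors have exactly one orthogonal $k$-dimensional subspace.
* Theorem 2 is proved independently of Theorem 1, with no topology beyond compactness.

Several underlying ideas are borrowed. The use of weighted sums of points in $L$, kept away from zero by Carathéodory's theorem, adapts [BK]. Counting the endpoints of a generic fiber is Hirsch's argument for the no-retraction theorem [H]. Treating the starting data as extra variables comes from homotopy continuation [CMY, AY], which Alexander and Yorke used to prove the Borsuk–Ulam theorem. In Section 3, the nearest point comes from [B82] and the parallel subspace from [BK, §4].

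### Tools

We use Carathéodory's theorem: in a $d$-dimensional affine space, $\operatorname{conv}Y=\operatorname{conv}_{d+1}Y$. For Theorem 1 we also use the two textbook facts behind the smooth version of Hirsch's argument [Mi, §2 and Appendix].

**(A)** *(Sard's theorem and the regular value theorem.)* Let $W$ be a smooth $(N+1)$-manifold with boundary, and let $\Phi:W\to\mathbb R^N$ be smooth. For almost every $w\in\mathbb R^N$, the fiber $\Phi^{-1}(w)$ is a smooth $1$-manifold, possibly empty, with boundary $\Phi^{-1}(w)\cap\partial W$.

**(B)** A compact smooth $1$-manifold has an even number of boundary points.

## 2. Proof of Theorem 1

It is convenient to prove a metric form, valid for arbitrary sets.

**Theorem 1′.** *Let $X_1,\dots,X_{n-k}\subset\mathbb R^n$, let $p\in\mathbb R^n$, and let $\delta_1,\dots,\delta_{n-k}>0$. Suppose that $|z-p|\ge\delta_i$ for every $i$ and every $z\in\operatorname{conv}_{k+1}X_i$. Then there is an affine $k$-plane $L\ni p$ such that $\operatorname{dist}(x,L)\ge\delta_i$ for every $i$ and every $x\in X_i$.*

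This implies Theorem 1. Under its hypotheses each $\operatorname{conv}_{k+1}X_i$ is compact and misses $p$, so suitable $\delta_i>0$ exist.

*Proof.* The cases $k=0$ and $k=n$ are trivial, so let $0<k<n$. Translate $p$ to the origin and put $m=n-k$. Let $G$ be the compact smooth manifold of $k$-dimensional linear subspaces of $\mathbb R^n$. The orthogonal projection $P_L$ onto $L$ depends smoothly on $L\in G$.

Suppose that no $L\in G$ satisfies the conclusion.

**Step 1: a finite sum.** The open sets
$$\{L\in G:\ |x-P_Lx|<\delta_i\},\qquad 1\le i\le m,\quad x\in X_i,$$
cover $G$. By passing to a finite subcover, we may assume that each $X_i$ is finite.

Let $h(r)=e^{-1/r}$ for $r>0$ and $h(r)=0$ for $r\le0$. Define smooth maps $s_i:G\to\mathbb R^n$ by
$$
s_i(L)=\sum_{x\in X_i}h\bigl(\delta_i^2-|x-P_Lx|^2\bigr)\,P_Lx\ \in L .
$$

Fix $L$. By the covering property, for some $i$ this sum has a positive coefficient. We claim that $s_i(L)\ne0$ for this $i$. Otherwise, Carathéodory's theorem in the $k$-dimensional space $L$ gives a convex combination
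$$\sum_{j=0}^k a_jP_Lx_j=0,\qquad x_j\in X_i,\quad |x_j-P_Lx_j|<\delta_i .$$
Then
$$
\Bigl|\sum_{j=0}^k a_jx_j\Bigr|=\Bigl|\sum_{j=0}^k a_j(x_j-P_Lx_j)\Bigr|<\delta_i ,
$$
contrary to the hypothesis.

Thus $s=(s_1,\dots,s_m):G\to(\mathbb R^n)^m$ never vanishes. By compactness, there is $c>0$ with $|s(L)|\ge c$ for all $L$.

**Step 2: a curve with one endpoint.** Put
$$
W=\{(L,u,t):\ L\in G,\ \ u=(u_1,\dots,u_m)\in(L^\perp)^m,\ \ t\ge0\}.
$$
This is a smooth manifold of dimension $km+m^2+1=nm+1$, with boundary $\{t=0\}$. Indeed, locally and after permuting coordinates, we can write $L=\{(y,Ay):y\in\mathbb R^k\}$ with $A$ an $m\times k$ matrix. Then $u_i=(-A^{\mathsf T}b_i,b_i)$ with $b_i\in\mathbb R^m$, and $(A,b_1,\dots,b_m,t)$ are local coordinates on $W$.

Consider the smooth map
$$
\Phi:W\to(\mathbb R^n)^m,\qquad \Phi(L,u,t)=u+t\,s(L).
$$
Since $u_i\in L^\perp$ and $s_i(L)\in L$, we have
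$$
|\Phi(L,u,t)|^2=|u|^2+t^2|s(L)|^2\ge|u|^2+c^2t^2 .
$$
So $u$ and $t$ are bounded on each fiber of $\Phi$. The fibers are closed in $G\times(\mathbb R^n)^m\times\mathbb R$, and hence compact.

Almost every $m$-tuple of vectors in $\mathbb R^n$ is linearly independent. By (A), we can therefore choose a linearly independent tuple $w=(w_1,\dots,w_m)$ such that $\Phi^{-1}(w)$ is a compact $1$-manifold whose boundary consists of its points with $t=0$.

At $t=0$ the equation $\Phi=w$ says $u=w$. The boundary points are therefore the triples $(L,w,0)$ with $L$ orthogonal to $w_1,\dots,w_m$. There is exactly one such $L\in G$, namely
$$L=\{w_1,\dots,w_m\}^\perp .$$
This contradicts (B). ∎

## 3. Proof of Theorem 2

After a translation, it suffices to show that $0\in\operatorname{conv}X$ implies $0\in\operatorname{conv}_{k+1}X$.

First, every $k$-dimensional linear subspace $L$ meets $X$. Indeed, if $\pi:\mathbb R^n\to\mathbb R^{n-k}$ is linear with kernel $L$, then $0\in\operatorname{conv}\pi(X)=\pi(X)$. This settles the case $k=0$, so let $k\ge1$.

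Let $z$ be a point of $\operatorname{conv}_{k+1}X$ nearest to the origin, and suppose $z\ne0$. In particular, $0\notin X$.

*Case 1: $z\in\operatorname{conv}_kX$.* Since $0\in\operatorname{conv}X$, some $y\in X$ satisfies $\langle y,z\rangle\le0$. The segment $[z,y]$ lies in $\operatorname{conv}_{k+1}X$. As $\langle y-z,z\rangle<0$, it contains points nearer to the origin than $z$, a contradiction.

*Case 2: $z\notin\operatorname{conv}_kX$.* Write $z$ as a convex combination of $k+1$ points of $X$. All the coefficients are positive. The points are affinely independent, by Carathéodory's theorem in their affine hull. So $z$ lies in the relative interior of a $k$-simplex $S$ with vertices in $X$.

The $k$-dimensional linear subspace parallel to $S$ contains a point $y\in X$, and $y\ne0$. Move from $z$ in the direction $-y$ until reaching the relative boundary of $S$, at a point $z'=z-\lambda y$ with $\lambda>0$. Then $z'\in\operatorname{conv}_kX$, and so
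$$
\frac{z}{1+\lambda}=\frac{1}{1+\lambda}\,z'+\frac{\lambda}{1+\lambda}\,y\ \in\ \operatorname{conv}_{k+1}X .
$$
This point is nearer to the origin than $z$, again a contradiction. ∎

## 4. Remarks

**The common-zero lemma is proved along the way.** Step 2 uses only that the maps $s_i$ are smooth, satisfy $s_i(L)\in L$, and have no common zero. It is therefore a complete proof, for smooth sections, of the lemma quoted in [BK, Lemma 3.1].

**Theorem 1 contains the Borsuk–Ulam theorem.** Suppose closed sets $X_1,\dots,X_n\subset S^{n-1}$ cover the sphere and none contains an antipodal pair. Then $0\notin\operatorname{conv}_2X_i$ for every $i$. Theorem 1 with $k=1$ gives a line through $0$ missing $X_1,\dots,X_{n-1}$. Both of its unit vectors must lie in $X_n$, a contradiction. This is the Lusternik–Schnirelmann form of the Borsuk–Ulam theorem. Any proof of Theorem 1 must therefore do at least the work of proving that theorem. The argument of Section 2 is no longer for general $k$ than it is for $k=1$.
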